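\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Int}{\operatorname{int}}

\title[Wijsman hyperspaces for all metrics]{Baireness of the Wijsman hyperspace\\ for all compatible metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Questions~4.7, 4.8 and~4.9 of Cao's survey on the Wijsman topology,
all due to Zsilinszky. If the Vietoris hyperspace of a metrizable space $X$ is
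not Baire, or if $X$ contains a discrete sequence of open sets whose product is
not Baire, then some compatible metric on $X$ has a meagre Wijsman hyperspace.
We construct in ZFC a space of weight $\aleph_1$, the least possible, which has
a meagre Wijsman hyperspace although its Vietoris hyperspace and all its finite
powers are Baire.

We also prove that
$$
X^{\aleph_0}\text{ is Baire}
\quad\Longleftrightarrow\quad
\text{all Wijsman hyperspaces of }X\times\omega\text{ are Baire}.
$$
Here $X\times\omega$ can be replaced by $X$ if $X$ is homogeneous, but not in
general. Finally, every Baire metrizable space has at least one compatible
metric whose Wijsman hyperspace is Baire.
\end{abstract}

\maketitle

\section{Introduction}

For a nonempty metrizable space $X$, write $\CL(X)$ for the family of its
nonempty closed subsets. Each compatible metric $d$ determines a Wijsman
topology $\tau_W(d)$ on $\CL(X)$, the initial topology of the maps
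$F\mapsto d(x,F)$, $x\in X$. We call the spaces $(\CL(X),\tau_W(d))$ the
\emph{Wijsman hyperspaces of $X$}. The supremum of their topologies is the
Vietoris topology $\tau_V$ \cite{BLLN}. We compare four properties of $X$:
\begin{itemize}
\item[(P)] $X^{\aleph_0}$ is Baire;
\item[(W)] every Wijsman hyperspace of $X$ is Baire;
\item[(V)] $(\CL(X),\tau_V)$ is Baire;
\item[(F)] every finite power of $X$ is Baire.
\end{itemize}

Cao, Garc\'ia-Ferreira and Gutev showed that (V) implies (F) \cite{CGG}. Cao
and Tomita showed that (P) implies (V), and that neither implication can be
reversed \cite{CT2007}. Cao showed that (P) implies (W) \cite{Cao2010}. For
almost locally separable spaces, Zsilinszky proved that (W) is equivalent to
Baireness of $X$ \cite{Zs2007}. Recently Beyer de Ryke proved that (F) does not
imply (W) \cite[Theorem~4.1]{BdR}. The example is obtained from a space of Cao
and Tomita by adjoining isolated points, one for each closed set. It has weight
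$2^{\mathfrak c^+}$, and its Vietoris hyperspace is not Baire.

Cao's survey \cite{Cao2017} records five questions of Zsilinszky from 2006.
Question~4.5 is answered in \cite{BdR} and Question~4.6 in \cite{CT2010}. Of the
other three, Question~4.7 asks whether (W) implies that $X$ is Baire,
Question~4.8 whether (W) implies (V), and Question~4.9 whether (V) implies (W).
We show that the answers are yes, yes and no. More precisely,
$$
\mathrm{(P)}\Longrightarrow\mathrm{(W)}\Longrightarrow
\mathrm{(V)}\Longrightarrow\mathrm{(F)},
$$
and none of these implications can be reversed.

The main step is Theorem~\ref{thm:main}. It produces a meagre Wijsman
hyperspace whenever (V) fails, and also whenever $X$ contains a discrete
sequence of open sets with non-Baire product. Only the metric is changed; no
points are added. From \cite{BdR} we take the idea of a point whose closed ball
cuts out a prescribed closed set. We find such points inside $X$, at all scales,
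while keeping the balls too small to cover any member of the given sequence.

Two characterizations follow. First, $X$ satisfies (P) if and only if
$X\times\omega$ satisfies (W) (Corollary~\ref{cor:stable}). Second, (P), (W) and
(V) are equivalent for homogeneous spaces, and in particular for metrizable
groups (Theorem~\ref{thm:homogeneous}).

Theorem~\ref{thm:example} strengthens the counterexample of \cite{BdR}: the
Wijsman hyperspace is meagre, the Vietoris hyperspace is Baire, and the weight
is $\aleph_1$, which is optimal. It also disproves the converse of Cao's
theorem. One further strengthening is impossible: by Theorem~\ref{thm:good}, no
Baire space is a counterexample for all its compatible metrics.

\section{Preliminaries}

Let $(X,d)$ be a metric space. For a finite family $\mathcal U$ of open sets and
a closed set $K$, put
$$
[\mathcal U;K]=\{F\in\CL(X):F\cap K=\varnothing\text{ and }
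F\cap U\neq\varnothing\text{ for all }U\in\mathcal U\}.
$$
These sets form a base for $\tau_V$. Let $\mathcal K_d$ consist of the finite,
possibly empty, unions of closed balls $\overline B_d(x,r)$, $r>0$. The sets
$[\mathcal U;K]$ with $K\in\mathcal K_d$ form a base for the \emph{ball
topology} $b_d$. The finite sets are dense in both topologies. We write
$$
\langle\mathcal U\rangle=\bigl[\mathcal U;X\setminus\textstyle\bigcup\mathcal U\bigr],
\qquad V^+=\{F\in\CL(X):F\subseteq V\}.
$$
Unless otherwise stated, $V^+$ carries the Vietoris topology. A finite set $E$
has a Vietoris neighborhood base of sets $\langle G_x:x\in E\rangle$, where the
$G_x$ are open neighborhoods of the points $x$ with pairwise disjoint closures.

The statement about Baireness in the next lemma is
\cite[Theorem~1.1]{Zs2007}.

\begin{lemma}\label{lem:ball}
The space $(\CL(X),\tau_W(d))$ is Baire, or meagre, if and only if
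$(\CL(X),b_d)$ is.
\end{lemma}

\begin{proof}
We have $\tau_W(d)\subseteq b_d$, since $d(x,F)<r$ means that $F$ meets
$B_d(x,r)$, and $d(x,F)>r$ means that $F$ misses $\overline B_d(x,s)$ for some
$s>r$. A nonempty set $[\mathcal U;K]$ with
$K=\bigcup_{i<l}\overline B_d(c_i,r_i)$ contains a finite set $E$. The
conditions that $F$ meet each $U\in\mathcal U$ and that $d(c_i,F)>r_i$ for $i<l$
define a Wijsman neighborhood of $E$ inside $[\mathcal U;K]$. Thus the two
topologies have a common $\pi$-base, and hence the same nowhere dense sets.
\end{proof}

We shall use the following published results.

\begin{theorem}\label{thm:known}
Let $X$ be a metrizable space.
\begin{enumerate}
\item If $X$ satisfies \textup{(P)}, then it satisfies \textup{(W)}
\cite{Cao2010}.
\item If $X$ satisfies \textup{(V)}, then it satisfies \textup{(F)} \cite{CGG}.
\item If $X$ is Baire and locally separable, then it satisfies \textup{(P)}
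\cite{Zs2004}.
\end{enumerate}
\end{theorem}

In the Banach--Mazur game on a nonempty space $T$, players $\beta$ and $\alpha$
alternately choose the terms of a decreasing sequence of nonempty open sets.
Player $\beta$ begins, and wins if the intersection is empty. The space is Baire
if and only if $\beta$ has no winning strategy \cite[Theorem~8.11]{Kechris}. By
the Banach category theorem, $T$ is meagre if none of its nonempty open
subspaces is Baire. If $P$ is a nonempty Polish space, the Kuratowski--Ulam
theorem shows that $T\times P$ is Baire, or meagre, if and only if $T$ is; see
\cite{Oxtoby}. A \emph{box} in a product is a nonempty product of open sets, all
but finitely many of which are the whole factor.

A family of subsets of $X$ is \emph{discrete} if each point has a neighborhood
meeting at most one member. By collectionwise normality, a discrete family of
closed sets expands to a discrete family of open sets. Continuous functions
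that vanish outside distinct members of a discrete family are equicontinuous. A
set is \emph{$r$-separated} if its distinct points are at distance at least $r$.
We denote weight by $w$.

\section{A local Vietoris construction}

We first describe sets on which balls can impose any Vietoris condition without
affecting the rest of the space.

\begin{definition}
A \emph{cell} of $(X,d)$ is a pair $(A,U)$, where $A$ is closed and
$U\subseteq A$ is nonempty and open, with the following property. For every
finite, possibly empty, set $E\subseteq U$ and every open $G\supseteq E$, there
is $K\in\mathcal K_d$ such that
$$
A\setminus G\subseteq K\subseteq A\setminus E.
$$
We say that a set \emph{contains} the cell if it contains $A$.
\end{definition}

If $(A_i,U_i)$ are finitely many cells and the $A_i$ are pairwise disjoint, then
$(\bigcup_iA_i,\bigcup_iU_i)$ is clearly a cell.

\begin{lemma}\label{lem:trace}
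Let $(A,U)$ be a cell, let $E\subseteq X$ be finite with $E\cap A\in U^+$, and
let $\mathcal V$ be a Vietoris neighborhood of $E\cap A$. Then
$F\cap A\in\mathcal V\cap U^+$ for all $F$ in some $b_d$-neighborhood of $E$.
\end{lemma}

\begin{proof}
Choose open neighborhoods $G_x\subseteq U$ of the points $x\in E\cap A$ with
$\langle G_x:x\in E\cap A\rangle\subseteq\mathcal V$. Choose $K\in\mathcal K_d$
with $A\setminus\bigcup_xG_x\subseteq K\subseteq A\setminus E$. The neighborhood
$[\{G_x:x\in E\cap A\};K]$ is as required.
\end{proof}

The next lemma provides room for the centers of the balls.

\begin{lemma}\label{lem:room}
Let $W$ be a nonempty open subset of a metric space $X$, and suppose that no
nonempty open subset of $W$ has compact closure. Then there are disjoint
nonempty open sets $U,H\subseteq W$ such that $H$ contains a family of $w(U)$
nonempty open sets which is discrete in $X$.
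\end{lemma}

\begin{proof}
Shrinking $W$, assume that all its nonempty open subsets have the same weight
$\kappa$. Since $W$ has no isolated points, $\kappa$ is infinite and $W$
contains disjoint nonempty open sets $U$ and $H$. The set $H$ contains a
noncompact closed set, and hence a discrete sequence $(H_j)_{j<\omega}$ of
nonempty open sets. This suffices if $\kappa=\aleph_0$.

Let $\kappa>\aleph_0$, and let $D_{j,k}$ be a maximal $2^{-k}$-separated subset
of $H_j$. The union $\bigcup_kD_{j,k}$ is dense in $H_j$, so
$\sup_k|D_{j,k}|=\kappa$ for every $j$. If some $D_{j,k}$ has cardinality
$\kappa$, call it $D$. Otherwise $\kappa$ has countable cofinality, and we can
choose $k(j)$ so that $D=\bigcup_jD_{j,k(j)}$ has cardinality $\kappa$. In both
cases $D\subseteq H$ is closed and discrete in $X$, and it expands to the
required family.
\end{proof}

\begin{proposition}\label{prop:cells}
For every compatible metric $e\leq1$ on $X$ there is a compatible metric $d$,
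with $e\leq d\leq1$, such that every nonempty open set contains a cell of
$(X,d)$.
\end{proposition}

\begin{proof}
Let $N$ be the union of all open sets that have no nonempty open subset with
compact closure. Then $N$ is itself such a set. For $m\geq1$, put $r_m=2^{-m}$
and let $Q_m$ be a maximal $r_m$-separated subset of $(N,e)$. We define
compatible metrics $e=d_0\leq d_1\leq\cdots\leq1$.

Suppose that $d_{m-1}$ is given. For $z\in Q_m$, choose an open neighborhood
$W_z\subseteq N\cap B_e(z,r_m/4)$ of $z$ whose $d_{m-1}$-diameter is at most
$r_m$. These sets form a discrete family. Let $\psi_z\colon X\to[0,1]$ be
continuous, zero outside $W_z$ and equal to $1$ near $z$, and put
$$
A_z=\{x:\psi_z(x)\geq1/2\}.
$$
Apply Lemma~\ref{lem:room} to the interior of $\psi_z^{-1}(1)$ to get sets $U_z$
and $H_z$. Fix a base of $U_z$ of cardinality $w(U_z)$, and let $\mathcal G_z$
consist of the finite unions of its members, including the empty union. We can
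index a discrete family of nonempty open subsets $O_t$ of $H_z$ by the pairs
$t=(z,G)$, $G\in\mathcal G_z$. The family of all $O_t$, as $z$ ranges over
$Q_m$, is still discrete.

For $t=(z,G)$, choose $p_t\in O_t$ and a continuous $\phi_t\colon X\to[0,1]$
which vanishes outside $O_t$ and has $\phi_t(p_t)=1$. Define
$$
g_t(x)=\phi_t(x)-e(x,X\setminus G)\in[-1,1]
$$
and
$$
\sigma_m(x,y)=\max\Bigl\{\sup_t|g_t(x)-g_t(y)|,\
2\sup_{z\in Q_m}|\psi_z(x)-\psi_z(y)|\Bigr\},
$$
with $\sigma_m=0$ if $Q_m$ is empty. The functions $g_t$ and $\psi_z$ are
equicontinuous, so $\sigma_m\leq2$ is a continuous pseudometric. Put
$d_m=\max\{d_{m-1},r_m\sigma_m\}$.

We claim that, for $t=(z,G)$,
\begin{equation}\label{eq:sigma}
\{x:\sigma_m(p_t,x)\leq1\}=A_z\setminus G.
\end{equation}
For $s\neq t$ we have $g_s(p_t)=0$, so the function $g_s$ imposes no condition
on $x$. Since $g_t(p_t)=1$, the function $g_t$ imposes the condition
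$g_t(x)\geq0$. As $G\cap O_t=\varnothing$, this says exactly that $x\notin G$.
Since $\psi_z(p_t)=1$, the function $\psi_z$ imposes the condition $x\in A_z$.
The other functions $\psi_{z'}$ vanish on $A_z$, which contains $p_t$. This
proves \eqref{eq:sigma}.

Now let $d=\sup_md_m$. Since $r_j\sigma_j\leq r_m$ for $j>m$, we have
$$
d_m\leq d\leq\max\{d_m,r_m\}.
$$
Hence $d$ is a compatible metric with $e\leq d\leq1$, and its closed balls of
radius $r_m$ are those of $d_m$. The set $A_z\subseteq W_z$ has
$d_{m-1}$-diameter at most $r_m$, so \eqref{eq:sigma} gives
$$
\overline B_d(p_t,r_m)=A_z\setminus G\qquad(t=(z,G),\ z\in Q_m).
$$
If $E\subseteq U_z$ is finite and $G'\supseteq E$ is open, some
$G\in\mathcal G_z$ satisfies $E\subseteq G\subseteq G'$. Thus $(A_z,U_z)$ is a
cell.

Let $O$ be a nonempty open set. If $O\subseteq N$, choose $x$ and $m$ with
$B_e(x,2r_m)\subseteq O$, and $z\in Q_m$ with $e(x,z)<r_m$. Then
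$A_z\subseteq W_z\subseteq O$.

Otherwise there is a nonempty open set $O'$ whose closure is a compact subset of
$O$. Fix $x\in O'$. By compactness, the boundary of $O'$ lies in the interior of
some $K_0\in\mathcal K_d$ with $K_0\subseteq O\setminus\{x\}$. Put
$A=O'\cup K_0$ and $U=O'\setminus K_0$. Then $A\subseteq O$ is closed. If
$E\subseteq U$ is finite and $G\supseteq E$ is open, then
$\overline{O'}\setminus(G\cup\Int K_0)$ is a compact subset of $O'\setminus E$.
Cover it by finitely many closed balls contained in $O'\setminus E$. Their union
with $K_0$ lies between $A\setminus G$ and $A\setminus E$, so $(A,U)$ is a cell.
\end{proof}

\section{Meagre Wijsman hyperspaces}

\begin{theorem}\label{thm:main}
Let $X$ be a metrizable space and let $(V_n)_{n\in I}$ be a finite or countable
discrete family of nonempty open subsets of $X$. If $\prod_{n\in I}V_n^+$ is not
Baire, then $(\CL(X),\tau_W(d))$ is meagre for some compatible metric $d$.
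\end{theorem}

\begin{proof}
We begin with two reductions. Some box in $\prod_nV_n^+$ is meagre. After
shrinking it, we may assume that each of its finitely many proper factors has
the form $\langle G_1,\dots,G_l\rangle$, where the $G_i\subseteq V_n$ have
pairwise disjoint closures. The map $F\mapsto(F\cap G_i)_i$ is a homeomorphism
of this factor onto $\prod_iG_i^+$. Replacing $V_n$ by $G_1,\dots,G_l$, we may
therefore assume that the whole product is meagre.

If $\overline{V_n}$ is compact, then $V_n^+$ is Polish, being open in the compact
metrizable space $\CL(\overline{V_n})$. By the Kuratowski--Ulam theorem, the
product remains meagre when all such factors are deleted; in particular some
factor remains. So assume that no $\overline{V_n}$ is compact, that
$I\subseteq\omega$, and that $\mathcal D_k$, $k<\omega$, are dense open subsets
of $\Pi=\prod_{n\in I}V_n^+$ with empty intersection.

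\smallskip
\emph{The metric.} Each $V_n$ contains an infinite set $C_n$ which is closed and
discrete in $X$. To see this, expand an infinite closed discrete subset of
$\overline{V_n}$ to a discrete open family and pick a point of $V_n$ in each
member. The set $C=\bigcup_nC_n$ is also closed and discrete.

Take discrete open expansions of $\{\overline{V_n}:n\in I\}$ and of
$\{\{c\}:c\in C\}$. Let $u_n,v_c\colon X\to[0,1]$ be continuous functions,
vanishing outside the corresponding open sets, with $u_n=1$ on $V_n$ and
$v_c(c)=1$. For a compatible metric $\rho\leq1$, put
$$
e(x,y)=\max\Bigl\{\rho(x,y),\ \sup_n|u_n(x)-u_n(y)|,\
\sup_c|v_c(x)-v_c(y)|\Bigr\}.
$$
This is a compatible metric. Let $d$ be given by Proposition~\ref{prop:cells}.

A closed $d$-ball of radius at least $1$ is all of $X$. At any given center at
most one $u_n$ and at most one $v_c$ are nonzero. As $d\geq e$, a closed ball of
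radius less than $1$ therefore meets at most one $V_n$ and contains at most one
point of $C$. Consequently:
\begin{itemize}
\item[($*$)] if $K\in\mathcal K_d$, $K\neq X$, and $E$ is finite, then
$V_n\setminus(K\cup E)$ is nonempty for every $n$ and equals $V_n$ for all but
finitely many $n$.
\end{itemize}

\smallskip
\emph{The strategy.} By Lemma~\ref{lem:ball}, it suffices to find a winning
strategy for $\beta$ in an arbitrary nonempty open subspace of $(\CL(X),b_d)$.
During the play $\beta$ chooses finite sets
$\varnothing=I_{-1}\subseteq I_0\subseteq I_1\subseteq\cdots$ with union $I$.
When $n$ enters one of these sets, $\beta$ also chooses a cell $(A_n,U_n)$
contained in $V_n$, which is never changed. Every member $F$ of the $k$th move
$\mathcal B_k$ of $\beta$ will satisfy:
\begin{itemize}
\item[(a)] $F\cap A_n\in U_n^+$ for all $n\in I_k$;
\item[(b)] every $(F_n)\in\Pi$ with $F_n=F\cap A_n$ for $n\in I_k$ belongs to
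$\mathcal D_k$.
\end{itemize}

Let $\mathcal O$ be the last move of $\alpha$, or the given open subspace if
$k=0$. Choose $K\in\mathcal K_d$, a family $\mathcal U$ and a finite set $E$ with
$E\in[\mathcal U;K]\subseteq\mathcal O$. For $n\in I_{k-1}$, condition (a) gives
$E\cap A_n\in U_n^+$. Give each $x\in E\cap A_n$ an open neighborhood
$G_x\subseteq U_n\setminus K$ lying inside every member of $\mathcal U$ that
contains $x$. Put
$$
\mathcal V_n=
\begin{cases}
\langle G_x:x\in E\cap A_n\rangle,& n\in I_{k-1},\\
\bigl(V_n\setminus(K\cup E)\bigr)^+,& n\in I\setminus I_{k-1}.
\end{cases}
$$
By ($*$), $\prod_n\mathcal V_n$ is a box in $\Pi$, so it meets $\mathcal D_k$.
Hence there are a finite set $I_k\subseteq I$ containing
$I_{k-1}\cup\{n\in I:n\leq k\}$ and nonempty Vietoris-open sets
$\mathcal W_n\subseteq\mathcal V_n$, $n\in I_k$, such that
$$
\prod_{n\in I_k}\mathcal W_n\times\prod_{n\in I\setminus I_k}V_n^+
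\subseteq\mathcal D_k.
$$

For $n\in I_k\setminus I_{k-1}$, the set $\mathcal W_n$ contains some
$\langle G_1,\dots,G_l\rangle$ with pairwise disjoint nonempty open sets
$G_i\subseteq V_n\setminus(K\cup E)$. Choose a cell in each $G_i$, and let
$(A_n,U_n)$ be their union. Now $\mathcal W_n\cap U_n^+$ is nonempty for every
$n\in I_k$. Choose a finite set $E_n$ in it, and put
$$
E'=\Bigl(E\setminus\bigcup_{n\in I_{k-1}}A_n\Bigr)\cup\bigcup_{n\in I_k}E_n.
$$
The set $E'$ misses $K$. It meets each member of $\mathcal U$, because it meets
$G_x$ for each point $x$ removed from $E$. Thus $E'\in\mathcal O$. The sets $A_n$
are pairwise disjoint and the new ones miss $E$, so $E'\cap A_n=E_n$ for all
$n\in I_k$. By Lemma~\ref{lem:trace}, $E'$ has a $b_d$-open neighborhood
$\mathcal B_k\subseteq\mathcal O$ whose members satisfy
$F\cap A_n\in\mathcal W_n\cap U_n^+$ for all $n\in I_k$. Player $\beta$ plays
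this set, and (a) and (b) hold.

If some $F$ belonged to every $\mathcal B_k$, then $(F\cap A_n)_{n\in I}$ would
be a point of $\Pi$ belonging to every $\mathcal D_k$. There is no such point, so
the strategy is winning.
\end{proof}

To pass from hyperspaces to products of points, we use a countable version of
the connection between (V) and (F) found in \cite{CGG}.

\begin{lemma}\label{lem:selection}
Let $(V_n)$ be a finite or infinite sequence of nonempty open subsets of $X$.
\begin{enumerate}
\item Let $D$ be dense and open in $\prod_nV_n$. Let $\mathcal U_n$ be a nonempty
finite disjoint family of nonempty open subsets of $V_n$, equal to $\{V_n\}$ for
all but finitely many $n$. Then finitely many members of these families can be
replaced by nonempty open subsets so that
$\prod_n\bigl(\bigcup\mathcal U_n\bigr)\subseteq D$.
\item If $\prod_nV_n^+$ is Baire, then so is $\prod_nV_n$.
\end{enumerate}
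\end{lemma}

\begin{proof}
(1) There are only finitely many ways of selecting one member from each
$\mathcal U_n$. Treat them in turn. The product of the selected sets is a box,
and we shrink finitely many of its factors so that it lies in $D$. This neither
increases the number of selections nor spoils those already treated.

(2) Let $D_k$ be dense and open in $\prod_nV_n$, and let $\prod_nW_n$ be a box.
By (1), the set of all $(F_n)\in\prod_nV_n^+$ with $\prod_nF_n\subseteq D_k$ has
dense interior. Some $(F_n)\in\prod_nW_n^+$ belongs to all these sets. Any point
of $\prod_nF_n$ then lies in $\prod_nW_n\cap\bigcap_kD_k$.
\end{proof}

\begin{corollary}\label{cor:necessary}
Suppose that no Wijsman hyperspace of the metrizable space $X$ is meagre; for
instance, suppose that $X$ satisfies \textup{(W)}. Then:
\begin{enumerate}
\item $(\CL(X),\tau_V)$ is Baire, and so are $X$ and all its finite powers;
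\item $\prod_nV_n$ is Baire for every discrete sequence $(V_n)$ of nonempty open
subsets of $X$.
\end{enumerate}
In particular, Questions~4.7 and~4.8 of \cite{Cao2017} have affirmative answers.
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:main} to the one-member family $\{X\}$, and then
Theorem~\ref{thm:known}(2). For (2), combine Theorem~\ref{thm:main} with
Lemma~\ref{lem:selection}(2).
\end{proof}

\begin{corollary}\label{cor:stable}
Let $X$ be metrizable and let $P$ be a noncompact Polish space, such as $\omega$
or $\mathbb R$. Then $X^{\aleph_0}$ is Baire if and only if every Wijsman
hyperspace of $X\times P$ is Baire. If $X^{\aleph_0}$ is not Baire, then some
Wijsman hyperspace of $X\times P$ is meagre.
\end{corollary}

\begin{proof}
If $X^{\aleph_0}$ is Baire, then so is
$(X\times P)^{\aleph_0}\cong X^{\aleph_0}\times P^{\aleph_0}$, and
Theorem~\ref{thm:known}(1) applies. Otherwise take an infinite discrete sequence
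$(O_n)$ of nonempty open subsets of $P$. The sets $X\times O_n$ form a discrete
sequence whose product $X^{\aleph_0}\times\prod_nO_n$ is not Baire. Apply
Corollary~\ref{cor:necessary}(2).
\end{proof}

A weak form of homogeneity makes the factor $P$ unnecessary.

\begin{theorem}\label{thm:homogeneous}
Let $X$ be a metrizable space in which any two nonempty open sets contain
homeomorphic nonempty open subsets. Then \textup{(P)}, \textup{(W)} and
\textup{(V)} are equivalent for $X$. This applies to every homogeneous
metrizable space.
\end{theorem}

\begin{proof}
It remains to show that (V) implies (P). If $X$ has an isolated point, then the
isolated points are dense. In that case $X^{\aleph_0}$ has a dense completely
metrizable subspace and is Baire. So suppose that $X$ has no isolated points and
that (P) fails. Choose dense open sets $D_k\subseteq X^{\aleph_0}$ whose
intersection misses a box $B$. We give a winning strategy for $\beta$ in
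$(\CL(X),\tau_V)$.

At each stage $\beta$ has pairwise disjoint nonempty open sets
$W_0,\dots,W_{m-1},R$ and open embeddings $h_i\colon W_i\to X$, and the last move
of $\beta$ is contained in $\langle W_0,\dots,W_{m-1},R\rangle$. The set $R$ and
the number $m$ will change, but each $W_i$ and $h_i$ is chosen once only. To
begin, $\beta$ uses the hypothesis to choose these objects with
$\prod_{i<m}h_i(W_i)\times\prod_{i\geq m}X\subseteq B$, and plays
$\langle W_0,\dots,W_{m-1},R\rangle$.

The $k$th reply of $\alpha$ contains a set $\langle\mathcal U\rangle$, where
$\mathcal U$ is a finite disjoint family of nonempty open sets refining
$\{W_0,\dots,W_{m-1},R\}$. Let $\mathcal U_i$ and $\mathcal U_R$ be the nonempty
subfamilies lying in $W_i$ and in $R$. By Lemma~\ref{lem:selection}(1), after
shrinking the members of the $\mathcal U_i$ we can find $m'>m$ and nonempty open
sets $O_i$ such that
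\begin{equation}\label{eq:hom}
\prod_{i<m}h_i\Bigl(\bigcup\mathcal U_i\Bigr)\times
\prod_{m\leq i<m'}O_i\times\prod_{i\geq m'}X\subseteq D_k.
\end{equation}
Fix $U\in\mathcal U_R$. Choose pairwise disjoint nonempty open subsets
$W_m,\dots,W_{m'-1},U'$ of $U$, together with open embeddings
$h_i\colon W_i\to O_i$. Let $\mathcal U'$ be obtained from $\mathcal U$ by
replacing $U$ with these subsets. Player $\beta$ plays
$\langle\mathcal U'\rangle$ and takes as the new $R$ the union of $U'$ and the
members of $\mathcal U_R\setminus\{U\}$.

Suppose that $F$ lies in all the moves, and choose $x_i\in F\cap W_i$ for every
$i$. Then $(h_i(x_i))_i$ belongs to $B$ and, by \eqref{eq:hom}, to every $D_k$.
This is a contradiction.
\end{proof}

\section{The counterexample of weight \texorpdfstring{$\aleph_1$}{aleph-1}}

We need a local form of the implications from (P) to (W) and (V), proved in
\cite{Cao2010,CT2007}. In the next definition and lemma, $(\mathcal K,\tau)$ is
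either $(\mathcal K_d,b_d)$, or the family of all closed sets together with
$\tau_V$. Guarded sets are needed only in Section~\ref{sec:good}.

\begin{definition}
An open set $G\subseteq X$ is \emph{guarded} if it has a nonempty open subset
$V$, called a \emph{guard}, such that $G$ cannot be covered by countably many
members of $\mathcal K$ none of which contains $V$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $K_*\in\mathcal K$, and let $W\subseteq X$ be a possibly empty open set such
that $W^{\aleph_0}$ is Baire. Suppose that every nonempty open subset of
$X\setminus K_*$ meets $W$ or is guarded. Then $(X\setminus K_*)^+$ is a Baire
subspace of $(\CL(X),\tau)$.
\end{lemma}

\begin{proof}
Let $\mathcal O_0$ be a nonempty open subset of $(X\setminus K_*)^+$, and let
$\mathcal G_k$, $k<\omega$, be dense open subsets of this space. We describe a
strategy for $\beta$ in $W^{\aleph_0}$, and may assume that $\alpha$ plays boxes.
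If $W$ is empty, the same recursion is carried out with no game and no
coordinates.

Before round $k$, finitely many coordinates have been declared \emph{active}. We
also have a set $K_{k-1}\in\mathcal K$ and a nonempty open set $\mathcal O_k$
whose members miss $K_{k-1}$ and meet every active factor of the current box.
Initially $K_{-1}=K_*$, the box is $W^{\aleph_0}$, and no coordinate is active.

Choose a finite set $E$ and a basic open set $\mathcal N_k=[\mathcal U;K]$ with
$$
E\in\mathcal N_k\subseteq\mathcal O_k\cap\mathcal G_k,
\qquad K\supseteq K_{k-1}.
$$
There is $K_k\in\mathcal K$ disjoint from $E$ with $K\subseteq\Int K_k$; in the
case of balls, increase the radii slightly. Give each $x\in E$ an open
neighborhood $G_x$ which misses $K_k$ and lies inside every member of
$\mathcal U$, and every active factor, that contains $x$.

Player $\beta$ first replaces each active factor by $G_x$, for some $x\in E$ in
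that factor. Then, for each $x\in E$ with $G_x\cap W\neq\varnothing$, player
$\beta$ takes a new inactive coordinate whose factor is still $W$, declares it
active, and restricts it to $G_x\cap W$. The resulting box is the move of
$\beta$. The remaining sets $G_x$ are guarded; we record them and fix a guard for
each. After $\alpha$ replies, let $\mathcal U'$ consist of the active factors of
the reply and the guards just chosen, and put
$\mathcal O_{k+1}=[\mathcal U';K_k]$. This is a nonempty subset of
$\mathcal N_k$, and the recursion continues.

Since $W^{\aleph_0}$ is Baire, some play following this strategy has a point
$(w_i)$ in its intersection. The sets $K_j$ increase, so $w_i\notin\bigcup_jK_j$
whenever $i$ is eventually active. Let $G$ be a set recorded in round $k$, with
guard $V$. For $j\geq k$, the members of $\mathcal O_{j+1}$ meet $V$ and miss
$K_j$. Hence no $K_j$ contains $V$, and we can choose
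$y_G\in G\setminus\bigcup_jK_j$.

Let $F$ be the closure of the set of all these points $w_i$ and $y_G$. Then $F$
misses $\Int K_k$ and meets every set $G_x$ of round $k$. Thus
$F\in\mathcal N_k$ for every $k$, and $F\in\mathcal O_0\cap\bigcap_k\mathcal G_k$.
\end{proof}

The construction below uses the stationary-set method of Fleissner and Kunen
\cite{FK}, which also underlies the examples in \cite{CT2007}.

\begin{theorem}\label{thm:example}
There is a metrizable space $Z$ of weight $\aleph_1$ with the following
properties.
\begin{enumerate}
\item Every Wijsman hyperspace of $Z$ is Baire, but $Z^{\aleph_0}$ is meagre.
\item The Vietoris hyperspace and all finite powers of $Y=Z\times\omega$ are
Baire, but $(\CL(Y),\tau_W(d))$ is meagre for some compatible metric $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J=\omega_1^\omega$, with $\omega_1$ discrete, and let $\Sigma$ be the set of
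nonempty finite sequences of countable ordinals. Write
$[s]=\{f\in J:s\subseteq f\}$ and $f^*=\sup_n(f(n)+1)$. Since
$|\Sigma|=\aleph_1$, there are pairwise disjoint stationary sets $S_s$,
$s\in\Sigma$, of countable limit ordinals. We may assume that
$\min S_s>\max s$. Define
$$
Z=\bigcup_{s\in\Sigma}\{f\in J\setminus[s]:f^*\in S_s\},
\qquad Z_s=Z\setminus[s].
$$

We first show that $Z_s^{\aleph_0}$ is a dense Baire subspace of $C^{\aleph_0}$,
where $C=J\setminus[s]$. Consider finite lists $\mathbf t=(t_0,\dots,t_{m-1})$ of
members of $\Sigma$ incompatible with $s$. The boxes
$[\mathbf t]=\prod_{i<m}[t_i]\times\prod_{i\geq m}C$ form a base of
$C^{\aleph_0}$. Fix a list $\mathbf t^0$ and dense open sets
$D_k\subseteq C^{\aleph_0}$. For every $k$ and $\mathbf t$, choose a list
$h_k(\mathbf t)$ with more than $k$ entries, obtained by extending the entries of
$\mathbf t$ and adding further ones, such that $[h_k(\mathbf t)]\subseteq D_k$.

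There is a closed unbounded set of $\delta<\omega_1$ such that every $h_k$ sends
lists involving only ordinals below $\delta$ to lists of the same kind. Choose
such a $\delta\in S_s$ above all ordinals in $\mathbf t^0$, and an increasing
sequence $(\delta_k)$ cofinal in $\delta$. Obtain $\mathbf t^{k+1}$ from
$h_k(\mathbf t^k)$ by appending $\delta_k$ to each entry. These lists determine a
point $(f_i)\in[\mathbf t^0]\cap\bigcap_kD_k$ with $f_i\in C$ and $f_i^*=\delta$
for all $i$. This point lies in $Z_s^{\aleph_0}$, which proves the assertion. In
particular $Z$ is dense in $J$, so it has weight $\aleph_1$ and no isolated
points.

We next show that $Z^{\aleph_0}$ is meagre. For $\xi<\omega_1$, enumerate the
members of $\Sigma$ with maximum at most $\xi$ as $s_{\xi,j}$, $j<\omega$. The
countably many sets
$$
\{(f_i):f_b(l)>f_a(n)\text{ for some }l\},
\qquad
\{(f_i):f_i\in[s_{f_0(n),j}]\text{ for some }i\},
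$$
where $a,b,n,j<\omega$, are dense and open in $J^{\aleph_0}$. So are their traces
in the dense subspace $Z^{\aleph_0}$. Suppose that $(f_i)\in Z^{\aleph_0}$ belongs
to all of them. By the sets of the first kind, all the $f_i^*$ have the same
value $\delta$. This ordinal lies in exactly one $S_s$, so no $f_i$ belongs to
$[s]$. But $\max s<\delta=f_0^*$, and hence $s=s_{f_0(n),j}$ for some $n$ and $j$.
This contradicts membership in the corresponding set of the second kind.

Now let $\rho$ be any compatible metric on $Z$, and let $E\in\CL(Z)$ be finite.
Choose a closed ball $K_*$ missing $E$. It contains $Z\cap[s]$ for some $s$, so
$Z\setminus K_*\subseteq Z_s$. By Lemma~\ref{lem:local} with $W=Z_s$, the
$b_\rho$-open neighborhood $(Z\setminus K_*)^+$ of $E$ is Baire. Since the finite
sets are dense, $(\CL(Z),b_\rho)$ is Baire. Lemma~\ref{lem:ball} completes the
proof of (1).

Every finite subset of $Y$ lies in one of the open sets $W=Z_s\times\omega$, and
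$W^{\aleph_0}\cong Z_s^{\aleph_0}\times\omega^{\aleph_0}$ is Baire. By
Lemma~\ref{lem:local} with $K_*=Y\setminus W$, the space $W^+$ is Baire in the
Vietoris topology. Hence $Y$ satisfies (V), and therefore (F). Finally,
$Z^{\aleph_0}$ is not Baire, so Corollary~\ref{cor:stable} provides a meagre
Wijsman hyperspace of $Y$.
\end{proof}

\begin{corollary}
Question~4.9 of \cite{Cao2017} has a negative answer. For metrizable spaces,
$$
\mathrm{(P)}\Longrightarrow\mathrm{(W)}\Longrightarrow
\mathrm{(V)}\Longrightarrow\mathrm{(F)},
$$
and no implication can be reversed.
\end{corollary}

\begin{proof}
The implications are Theorem~\ref{thm:known}(1),
Corollary~\ref{cor:necessary}(1) and Theorem~\ref{thm:known}(2). The spaces $Z$
and $Y$ show that the first two are strict, and
\cite[Example~3.3]{CT2007} shows that the last one is.
\end{proof}

\begin{remark}
The weight in Theorem~\ref{thm:example} is optimal, because a separable Baire
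metrizable space satisfies (P) by Theorem~\ref{thm:known}(3). The theorem also
shows that (W) is not preserved by countable topological sums.
\end{remark}

\section{Metrics with a Baire Wijsman hyperspace}\label{sec:good}

Cao and Junnila found meagre metric spaces with Baire Wijsman hyperspaces
\cite{CJ}. The next result is in the same spirit. It shows that the
nonseparable part of a space can always be made harmless by a change of metric.

\begin{theorem}\label{thm:good}
Let $X$ be metrizable, and let $L$ be the open set of points that have a
separable neighborhood. If $L$ is empty or Baire, then $(\CL(X),\tau_W(d))$ is
Baire for some compatible metric $d$. In particular, every Baire metrizable
space has such a metric.
\end{theorem}

\begin{proof}
Fix a compatible metric $d_0=e$ and put $N=X\setminus\overline L$. Each nonempty
open subset of $N$ is nonseparable, so it contains an uncountable family of
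nonempty open sets which is discrete in $X$. For $m\geq1$, put $r_m=8^{-m}$ and
let $Q_m$ be a maximal $2^{-m}$-separated subset of $(N,e)$.

Given a compatible metric $d_{m-1}$, choose for $z\in Q_m$ a nonempty open set
$W_z\subseteq N\cap B_e(z,2^{-m-2})$ of $d_{m-1}$-diameter at most $r_m/2$. In
$W_z$ take a discrete family of nonempty open sets consisting of a set $V_z$ and
sets $O_t$, $t\in\{z\}\times\omega_1$. Choose $p_t\in O_t$ and continuous
functions $\phi_t\colon X\to[0,1]$, vanishing outside $O_t$, with
$\phi_t(p_t)=1$. Define
$$
\sigma_m(x,y)=\sum_{t\in Q_m\times\omega_1}|\phi_t(x)-\phi_t(y)|,
\qquad d_m=d_{m-1}+r_m\sigma_m.
$$
Each $\sigma_m\leq2$ is a continuous pseudometric, so $d=e+\sum_mr_m\sigma_m$ is a
compatible metric.

Fix $m$ and $z\in Q_m$. In the pseudometric $d'=d-r_m\sigma_m$, the set $W_z$ has
diameter at most $r_m/2+2r_m/7<r_m$. Let $t\in\{z\}\times\omega_1$, $v\in V_z$ and
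$c\in X\setminus O_t$. Then $\sigma_m(c,p_t)=\sigma_m(c,v)+1$, and therefore
$$
d(c,v)\leq d'(c,p_t)+d'(p_t,v)+r_m\sigma_m(c,v)<d(c,p_t).
$$
A center $c$ lies in at most one $O_t$. So a closed ball that does not contain
$V_z$ contains at most one of the uncountably many points $p_t$ in $W_z$. It
follows that every open set containing $W_z$ is guarded with respect to
$\mathcal K_d$, with guard $V_z$.

A nonempty open set disjoint from $L$ lies in $N$. By maximality of the sets
$Q_m$ it contains some $W_z$, and so it is guarded. Moreover, $L^{\aleph_0}$ is
Baire by Theorem~\ref{thm:known}(3). Apply Lemma~\ref{lem:local} with $W=L$ and
$K_*=\varnothing$, and then Lemma~\ref{lem:ball}.
\end{proof}

\section{Concluding remarks}

Together with \cite{BdR} and \cite{CT2010}, these results answer all five of
Zsilinszky's questions recorded in \cite{Cao2017}. Baireness of all Wijsman
hyperspaces lies strictly between Baireness of the countable power and Baireness
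of the Vietoris hyperspace. For homogeneous spaces, and for spaces of the form
$X\times\omega$, it is equivalent to Baireness of the countable power. By
Theorem~\ref{thm:good}, the space $Y$ of Theorem~\ref{thm:example} has both a
meagre and a Baire Wijsman hyperspace.

We have not obtained an intrinsic characterization of (W) for arbitrary
metrizable spaces. Theorem~\ref{thm:main} gives a necessary condition, and we do
not claim that it is sufficient. Cao's Problem~4.1, which asks for a
characterization for one fixed metric, also remains open.

\end{document}
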